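\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Pa}{\mathcal P}
\newcommand{\pr}{\mathbb P}
\newcommand{\sm}{\setminus}

\title[Resilience in random hypergraphs]{Resilience for perfect matchings and Hamilton $\ell$-cycles in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0\le \ell<d<k$ with $d\ge2$, and let $\mu$ be the asymptotic minimum $d$-degree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs, where a Hamilton $0$-cycle is a perfect matching. We prove that if $p\ge Cn^{d-k}\log n$, then asymptotically almost surely every spanning subgraph of the random $k$-uniform hypergraph $H^k(n,p)$ with minimum $d$-degree at least $(\mu+\gamma)p\binom{n-d}{k-d}$ has a Hamilton $\ell$-cycle. The constant $\mu$ and the order of magnitude of $p$ are best possible. For perfect matchings this confirms a conjecture of Ferber and Kwan for all $d\ge3$, and up to the value of $C$ for $d=2$. It was previously known for $d>k/2$.
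\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices. The \emph{degree} $\deg_G(D)$ of a set $D$ in a $k$-graph $G$ is the number of edges containing $D$, and $\delta_d(G)$ is the least degree of a $d$-set. The random $k$-graph $H^k(n,p)$ has $n$ vertices and contains each $k$-set independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

For $0\le\ell<k$, a \emph{Hamilton $\ell$-cycle} in $G$ is a cyclic ordering $v_1,\dots,v_n$ of $V(G)$ such that $(k-\ell)\mid n$ and $\{v_{i+1},\dots,v_{i+k}\}$ is an edge whenever $(k-\ell)\mid i$. The cases $\ell=0$, $\ell=1$ and $\ell=k-1$ are perfect matchings, loose cycles and tight cycles. Let $\mu_{d,\ell}(k)$ be the infimum of all $\mu$ such that, for all large $n$ divisible by $k-\ell$, every $k$-graph on $n$ vertices with $\delta_d\ge\mu\binom{n-d}{k-d}$ has a Hamilton $\ell$-cycle. K\"uhn, Mycroft and Osthus~\cite{KMO} proved that
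\begin{equation}\label{kmo}
\mu_{k-1,\ell}(k)=\frac{1}{\lceil \frac{k}{k-\ell}\rceil(k-\ell)}\qquad\text{if }(k-\ell)\nmid k.
\end{equation}

We shall ask for which $p$ these thresholds remain valid inside $H^k(n,p)$. This is the problem of \emph{local resilience}; see~\cite[Problem~56]{Fr}. For Hamilton cycles in graphs it was solved by Lee and Sudakov~\cite{LS}. For hypergraphs, Ferber and Kwan~\cite{FK} proved part~(i) of the following theorem, and Alvarado, Kohayakawa, Lang, Mota and Stagni~\cite{AKLMS} proved part~(ii).

\begin{theo}\label{old}
For all $k\ge3$, $1\le d<k$ and $\gamma>0$ there is $C$ with the following property. Suppose that $(k-\ell)\mid n$ and that either
\begin{itemize}
\item[(i)] $\ell=0$ and $p\ge\max\{n^{-k/2+\gamma},Cn^{2-k}\}$, or
\item[(ii)] $\ell=1$ and $p\ge\max\{n^{-(k-1)/2+\gamma},Cn^{d-k}\log n\}$.
\end{itemize}
Then a.a.s.\ every spanning subgraph $G$ of $H^k(n,p)$ with $\delta_d(G)\ge(\mu_{d,\ell}(k)+\gamma)p\binom{n-d}{k-d}$ has a Hamilton $\ell$-cycle.
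\end{theo}

The degree condition can only be met when $p=\Omega(n^{d-k}\log n)$ (see Proposition~\ref{bestp}). So (i) reaches the optimal density when $d>k/2$, and (ii) does so when $d>(k+1)/2$. Ferber and Kwan conjectured that in (i) no restriction on $p$ is needed. The case $\ell=0$, $d=k-1$ had been treated by Ferber and Hirschfeld~\cite{FH}, and Petrova and Truji\'c~\cite{PT} obtained a stronger form of (ii) for $k=3$. Allen, Parczyk and Pfenninger~\cite{APP} showed that $\delta_{k-1}(G)\ge(1/2+\gamma)pn$ forces a tight Hamilton cycle when $p\ge n^{-1+\gamma}$. Our main result reaches the optimal density whenever $d\ge2$ and $d>\ell$.

\begin{theo}\label{main}
Let $k\ge3$, $1\le d<k$ and $0\le\ell\le\max\{1,d-1\}$, and put $h:=\max\{2,\ell+1\}$. For every $\gamma>0$ there is $C$ such that the following holds if $(k-\ell)\mid n$ and $p\ge Cn^{h-k}\log n$. A.a.s.\ every spanning subgraph $G$ of $H^k(n,p)$ with
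\begin{equation}\label{dirac}
\delta_d(G)\ge(\mu_{d,\ell}(k)+\gamma)\,p\binom{n-d}{k-d}
\end{equation}
has a Hamilton $\ell$-cycle.
\end{theo}

If $d>h$, then the conclusion holds for \emph{every} $p>0$, since for smaller $p$ a given $d$-set a.a.s.\ has degree $0$. In particular, the conjecture of Ferber and Kwan is true for all $d\ge3$. If $d=h$, then the bound on $p$ is best possible up to the value of $C$. For $d=1$ the theorem improves both parts of Theorem~\ref{old} for all $k\ge4$, but it falls short of the expected bound by a factor of $n$, and we leave this case open.

The proof does not use the value of $\mu_{d,\ell}(k)$. Substituting~(\ref{kmo}), we obtain a random analogue of the theorem of K\"uhn, Mycroft and Osthus.

\begin{coro}
Suppose that $(k-\ell)\nmid k$, that $(k-\ell)\mid n$ and that $p\ge C(\log n)/n$, where $C=C(k,\gamma)$. Then a.a.s.\ every spanning subgraph $G$ of $H^k(n,p)$ with $\delta_{k-1}(G)\ge\big(\frac{1}{\lceil k/(k-\ell)\rceil(k-\ell)}+\gamma\big)pn$ has a Hamilton $\ell$-cycle.
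\end{coro}

\section{Extremal examples and outline of the proof of Theorem~\ref{main}}

We begin with two standard observations, which show that neither the constant nor the density can be improved when $d\ge2$.

\begin{prop}
If $p\ge Cn^{d-k}\log n$ with $C=C(k,\gamma)$, then along an infinite sequence of $n$ divisible by $k-\ell$, a.a.s.\ $H^k(n,p)$ has a spanning subgraph with $\delta_d\ge(\mu_{d,\ell}(k)-\gamma)p\binom{n-d}{k-d}$ and no Hamilton $\ell$-cycle.
\end{prop}

\begin{proof}
Intersect $H^k(n,p)$ with a $k$-graph which has $\delta_d\ge(\mu_{d,\ell}(k)-\gamma/2)\binom{n-d}{k-d}$ and no Hamilton $\ell$-cycle, and apply a Chernoff bound.
\end{proof}

\begin{prop}\label{bestp}
If $p\le\frac1{10}n^{d-k}\log n$, then a.a.s.\ $\delta_d(H^k(n,p))=0$.
\end{prop}

\begin{proof}
Fix $\lceil n^{1/4}\rceil$ disjoint $d$-sets. A.a.s.\ no edge contains two of them. Ignoring such edges, these sets have degree $0$ independently, each with probability at least $n^{-1/5}$.
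\end{proof}

The proof of Theorem~\ref{old} rests on absorbers of bounded size. These are not available to us. Indeed, two edge-disjoint matchings on the same vertex set have $2j$ edges on $kj$ vertices, so for fixed $j$ they a.a.s.\ do not occur once $p=o(n^{-k/2})$.

Instead we fix a cyclic sequence of ordered $\ell$-sets, and try to partition the other vertices into sets of bounded size, one for each gap in the sequence. A \emph{tile} is a gap together with such a set. It is useful if $G$ has a path which crosses the gap and uses exactly this set. Suppose that $G$ has no Hamilton $\ell$-cycle. We use the method of Campos and Samotij~\cite{CS} to find a family $\C$ which contains all useful tiles and is determined by $O(n^h\log n)$ edges of $G$. Moreover, a sparse random subfamily of $\C$ fails to give a Hamilton $\ell$-cycle with probability $\Omega(n^{-1/2})$. On the other hand, since $\C$ is determined by so few edges, we can show that it contains almost all tiles. We then aim to contradict the bound on the failure probability by means of a spread measure.

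Two ideas of~\cite{KMO} make this possible. The first is that if $(k-\ell)\nmid k$, then a path running through a complete $k$-partite $k$-graph can swap two adjacent vertex classes, and hence reorder the classes arbitrarily. In Section~\ref{sec:dense} we use this to build absorbers in \emph{dense} $k$-graphs, and deduce that the threshold $\mu_{d,\ell}(k)$ already forces spanning paths with prescribed ends. This is why almost all tiles lie in $\C$. The second idea is that it suffices for most sets to be good, provided that the vertices lying in many bad sets are placed on short paths beforehand. This is essential here, because $\C$ may contain very few tiles at some vertices.

Section~\ref{sec:cont} contains the container lemma and the statement about random subfamilies. In Section~\ref{sec:hit} we prove a `hitting lemma', which shows that $\C$ is almost complete. In Section~\ref{sec:diam} we prove a `diameter lemma', which provides the short paths. We combine these in Section~\ref{sec:proof}.

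\section{Definitions and preliminary results}

From now on $k,d,\ell,h$ are as in Theorem~\ref{main}, and $0<\gamma<1$. We put $\mu:=\mu_{d,\ell}(k)$ and $s:=k-\ell$, so $s\ge2$ and $\ell\le d$. We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$. For a finite set $\X$, the random subset $\X_\rho$ contains each element independently with probability $\rho$. We identify $k$-graphs with their edge sets, and $\deg_G(D;U)$ counts the edges $e\supseteq D$ with $e\sm D\subseteq U$.

A \emph{joint} is an ordered set of $\ell$ distinct vertices. (If $\ell=0$, the only joint is empty.) A \emph{walk} with $r$ edges is a sequence $v_1,\dots,v_{rs+\ell}$ such that $\{v_{is+1},\dots,v_{is+k}\}$ is an edge for all $0\le i<r$. It \emph{passes through} the joints $(v_{is+1},\dots,v_{is+\ell})$ for $0\le i\le r$, and goes \emph{from} the first of these \emph{to} the last. A \emph{path} is a walk without repeated vertices, and its \emph{interior} consists of the positions $\ell+1,\dots,rs$, or of the vertices in them. The reverse of a walk is again a walk. We shall use the following observation twice.

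\begin{prop}\label{positions}
Fix an interior position of a path. Any $j\ge1$ edges lying to the left of it cover at least $sj$ interior positions, and at least $sj+\ell$ positions in total. The same holds on the right.
\end{prop}

\begin{proof}
Count the last $s$ positions of each edge, and then the first $\ell$ positions of the leftmost edge.
\end{proof}

The next lemma says that small random sets inherit degrees. Its use in this area goes back to~\cite{FK}; see also~\cite{La}.

\begin{lemma}\label{sample}
Suppose that $1/n\ll1/m\ll\gamma,1/k$. Let $G$ be a $k$-graph on $n$ vertices, let $Z$ be a set of at most $2k$ vertices, and let $U$ be a uniformly random $m$-subset of $V(G)\sm Z$. With probability at least $1-e^{-\sqrt m}$, every $d$-set $D\subseteq Z\cup U$ satisfies
$$\deg_G(D;U)\Big/\binom m{k-d}\ \ge\ \deg_G(D)\Big/\binom{n-d}{k-d}-\gamma/4.$$
\end{lemma}

\begin{proof}
Order $U$ at random, fix the positions occupied by $D$, and condition on the vertices in them. Exchanging another vertex of $U$ alters $\deg_G(D;U)$ by at most $m^{k-d-1}$. So by Azuma's inequality $D$ fails with probability $e^{-\Omega(m)}$. There are at most $(m+2k)^d$ choices of positions.
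\end{proof}

The first case of the following proof is the swapping argument of~\cite[Proposition~3.1]{KMO}.

\begin{prop}\label{walks}
Suppose that $\ell\ge1$, that $1/m\ll\gamma,1/k$ and that $s\mid m$. If $R$ is a $k$-graph on $m$ vertices with $\delta_d(R)\ge(\mu+\gamma)\binom{m-d}{k-d}$, then there is a walk in $R$ from any joint to any other.
\end{prop}

\begin{proof}
Suppose first that $s\nmid k$. Let $\pi$ be an ordering of an edge $e$, and obtain $\pi'$ by swapping the entries in positions $i$ and $i+1$. Choose $a\in\{1,2\}$ with $s\nmid(a-1)k+i$, and write down $a$ copies of $\pi$ followed by $s+1-a$ copies of $\pi'$. The only interval of length $k$ with a repeated vertex starts in position $(a-1)k+i+1$. So this is a walk whose first edge is $\pi$ and whose last edge is $\pi'$. Repeating this, we can walk between any two joints contained in $e$. If $d>\ell$, then any two $\ell$-sets differing in one vertex lie in a common edge, and the result follows. Otherwise $\ell=1$, and the result follows since $R$ has a Hamilton $1$-cycle and so is connected.

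Now suppose that $k=us$. Then $\mu\ge1/2$ by~\cite[Proposition~2.1]{KMO}, so any two $\ell$-sets have a common neighbour $B$ of size $s$. Split a joint into blocks $B_1,\dots,B_{u-1}$ of size $s$, and let $B_i'$ be any block disjoint from the $B_j$ with $j\neq i$. For a suitable $B$, the sequence $B_1\dots B_{u-1}\,B\,B_1\dots B_i'\dots B_{u-1}$ is a walk. Thus we can replace blocks one at a time, and reach any joint via a third joint disjoint from both.
\end{proof}

\section{Spanning Path Lemma}\label{sec:dense}

In this section we show that the threshold for Hamilton $\ell$-cycles also forces spanning paths with given ends. For loose cycles a result of this kind was obtained in~\cite{AKLMS}. Working in blow-ups of small dense subgraphs is an idea of Lang~\cite{La} and of Lang and Sanhueza-Matamala~\cite{LSM}.

\begin{lemma}[Spanning path lemma]\label{span}
Suppose that $1/n\ll\gamma,1/k$ and that $n\equiv\ell\pmod s$. Let $G$ be a $k$-graph on $n$ vertices with $\delta_d(G)\ge(\mu+\gamma)\binom{n-d}{k-d}$. Then for any disjoint joints $J$ and $J'$ there is a spanning path in $G$ from $J$ to $J'$.
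\end{lemma}

For $\ell=0$ this is the definition of $\mu$, so let $\ell\ge1$. Choose $1/n\ll c\ll1/b\ll1/m\ll\gamma,1/k$ with $s\mid m$, and let $Z$ be a set of at most $2k$ vertices. Consider a sequence $X$ of $mb+\ell$ distinct vertices outside $Z$, cut into classes $V_1,\dots,V_m$. The first $\ell$ classes have size $b+1$ and the others have size $b$. We call $X$ a \emph{$Z$-gadget} if there is a $k$-graph $R$ on $Z\cup[m]$ such that
\begin{itemize}
\item[(a)] $\deg_R(D;[m])\ge(\mu+\gamma/2)\binom m{k-d}$ for every $d$-set $D\subseteq V(R)$, and
\item[(b)] every edge of $R$ becomes an edge of $G$ whenever each $i\in[m]$ is replaced by a vertex of $V_i$.
\end{itemize}
The joints $X^{beg}$ and $X^{end}$ consist of the first and the second vertices of $V_1,\dots,V_\ell$ respectively.

By Lemma~\ref{sample}, at least half of all $m$-tuples span with $Z$ a $k$-graph satisfying (a). A positive proportion of them span the same labelled $k$-graph $R$. So by the supersaturation theorem for complete $m$-partite $m$-graphs~\cite{E}, there are at least $cn^{mb+\ell}$ $Z$-gadgets.

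\begin{prop}\label{gadget}
Let $X$ be a $Z$-gadget.
\begin{itemize}
\item[(1)] $G[X]$ has a spanning path from $X^{beg}$ to $X^{end}$.
\item[(2)] If $Z$ is the union of disjoint joints $J_1,J_2$, then $G[X\cup Z]$ contains a path from $J_1$ to $J_2$.
\item[(3)] Suppose that $Z$ is partitioned into joints $J_1,J_2$ and a set $Y$ with $s\mid(|Y|+\ell)$. Then $G[X\cup Z]$ is covered by two disjoint paths, from $X^{beg}$ to $J_1$ and from $J_2$ to $X^{end}$.
\end{itemize}
\end{prop}

\begin{proof}
We prove (3) first. Let $R_0$ be the restriction of $R$ to $[m]$. By (a), any joint of $R$ can be extended in either direction, using only vertices of $[m]$, to a walk ending in a joint of $R_0$. We apply this to $J_1$, to $J_2$, and for each $y\in Y$ to a joint consisting of $y$ and $\ell-1$ vertices of $[m]$. Linking the resulting walks by Proposition~\ref{walks}, we obtain a walk $W_1$ from $(1,\dots,\ell)$ to $J_1$ and a walk $W_2$ from $J_2$ to $(1,\dots,\ell)$ in which each vertex of $Z$ occurs exactly once in total. We may also arrange that $W_2$ passes through every joint of $R_0$. Both lengths are bounded in terms of $m$ and $k$.

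Let $z_i$ be the number of occurrences of $i\in[m]$ in these walks, reduced by $1$ if $i\le\ell$. Then $\sum_iz_i\equiv2\ell-|Z|-\ell\equiv0\pmod s$. Put $a:=\max_iz_i$ and $u:=\sum_i(z_i+a)/s$. Then $u$ is an integer and $z_i+a\le2a\le u$. So there are $s$-sets $I_1,\dots,I_u\subseteq[m]$ such that each $i$ lies in exactly $z_i+a$ of them.

By (a), $R_0$ and each $R_0-I_j$ have Hamilton $\ell$-cycles. Any such cycle can be inserted into $W_2$ at one of its joints, and this adds one occurrence of each of its vertices. Insert one cycle for each $R_0-I_j$, and $b+a-u\ge0$ cycles for $R_0$. This adds $b-z_i$ occurrences of $i$, so $i$ now occurs exactly $|V_i|$ times. Replacing these occurrences by the vertices of $V_i$ gives the required paths.

For (1), argue in the same way with a single walk in $R_0$ from $(1,\dots,\ell)$ to itself. For (2), take a walk of bounded length from $J_1$ to $J_2$ whose interior lies in $[m]$, and replace its interior vertices by distinct vertices of $X$.
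\end{proof}

\begin{proof}[Proof of Lemma~\ref{span}]
Choose $\lceil\log^2n\rceil$ sequences of $mb+\ell$ vertices outside $J\cup J'$, independently and uniformly at random. With probability $1-o(1)$ no vertex is chosen twice, and for every $Z$ with $|Z|\le2k$ one of the sequences is a $Z$-gadget. Fix such a choice, and discard the sequences which are not gadgets for any $Z$.

Each remaining gadget has a spanning path by Proposition~\ref{gadget}(1). We link these paths into a single path $P$ from $J$ to $J'$ on $O(\log^2n)$ vertices. For this we use Proposition~\ref{gadget}(2), each time with a new gadget avoiding all previous vertices.

The order of $G-V(P)$ is divisible by $s$, so this $k$-graph has a Hamilton $\ell$-cycle. The cycle contains a path $P'$, from $J_1$ to $J_2$ say, which misses only a set $Y$ of fewer than $s$ of its vertices. Note that $s\mid(|Y|+\ell)$. Some gadget $X$ on $P$ is a $(J_1\cup J_2\cup Y)$-gadget. Replace the path through $X$ by $P'$ together with the two paths given by Proposition~\ref{gadget}(3).
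\end{proof}

\section{Containers and random matchings}\label{sec:cont}

The container method is due to Balogh, Morris and Samotij~\cite{BMS} and to Saxton and Thomason~\cite{ST}. We need a version whose bounds do not depend on the size of the forbidden structure. The following lemma, and the way in which we apply it, are variants of the `hard-core' containers of Campos and Samotij~\cite{CS}. A \emph{down-set} is a family closed under taking subsets.

\begin{lemma}[Container lemma]\label{cont}
Let $0<\rho\le1/2$ and $\lambda>0$. Let $\D'\subseteq\D$ be non-empty down-sets on a finite set $\X$ with $\pr(\X_\rho\in\D')\ge\frac12\pr(\X_\rho\in\D)$. Put
$$\C:=\{x\in\X:\pr(\X_\rho\cup\{x\}\in\D)\ge e^{-\lambda}\,\pr(\X_\rho\in\D)\}.$$
Then $\pr(\C_\rho\in\D')\ge\frac14\exp(-4\lambda\rho|\X|)$.
\end{lemma}

\begin{proof}
Let $W$ be distributed as $\X_\rho$ conditioned on lying in $\D$. Reveal $W\cap\C$ one element at a time, and let $a_x$ be the conditional probability that $x\in W$ when $x$ is reached. Given all other elements of $\X$, the probability that $x\in W$ is either $0$ or $\rho$, so $a_x\le\rho$. By the definition of $\C$ we also have $\mathbb Ea_x\ge e^{-\lambda}\rho\ge(1-\lambda)\rho$.

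Write $\mathrm{kl}(a,\rho)$ for the relative entropy of two Bernoulli distributions. By convexity, $\mathrm{kl}(a,\rho)\le(1-a/\rho)\,\mathrm{kl}(0,\rho)\le2(\rho-a)$ for $0\le a\le\rho$. So by the chain rule, the relative entropy of $W\cap\C$ with respect to $\C_\rho$ is at most $2\lambda\rho|\X|$.

Now let $u:=\pr(W\cap\C\in\D')\ge1/2$ and $u_0:=\pr(\C_\rho\in\D')$. The data processing inequality gives
$$2\lambda\rho|\X|\ge\mathrm{kl}(u,u_0)\ge\tfrac12\log(1/u_0)-\log2.\qedhere$$
\end{proof}

We shall also use Bell's quantitative form~\cite{Be} of the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}.

\begin{theo}[\cite{Be}]\label{bell}
There is an absolute constant $K_0$ with the following property. Let $M$ be a random $N$-subset of a finite set $\X$ such that $\pr(A\subseteq M)\le\kappa^{|A|}$ for every $A\subseteq\X$. If $0<\varepsilon\le1/2$ and $K_0\kappa\log(N/\varepsilon)\le\rho\le1$, then with probability at least $1-\varepsilon$ the set $\X_\rho$ contains a possible value of $M$.
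\end{theo}

Given disjoint sets $I$ and $U$, a \emph{tile} is a pair $(i,Q)\in I\times\binom Uq$. We view it as an edge on $q+1$ elements of $I\cup U$. The next lemma is a simple relative of the results of~\cite{KKKOP,PSSS}, and we prove it by a standard switching argument.

\begin{lemma}\label{match}
Suppose that $1/N\ll1/K\ll1/q$, that $|I|=N$ and that $|U|=qN$. Let $\C$ be a family of tiles such that, for each element of $I\cup U$, at most a $1/(20q)$-fraction of the tiles containing it are missing from $\C$. If $KN^{-q}\log N\le\rho\le1$, then $\C_\rho$ has a perfect matching with probability at least $1-N^{-2}$.
\end{lemma}

\begin{proof}
Partition $U$ at random into classes $U_1,\dots,U_q$ of size $N$, and put $U_0:=I$. From now on consider only tiles which meet every class. By Azuma's inequality we may assume that each element lies in at most $N^q/(10q)$ missing tiles.

Let $B$ be any set of missing tiles, let $M_0$ be a matching of at most $N/(10q)$ tiles, and let $\tau_0\notin M_0$ be a tile. We claim that among the perfect matchings which contain $M_0$ and avoid $B$, at most a $2N^{-q}$-fraction contain $\tau_0$.

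Given such a matching $M\ni\tau_0$, choose $\tau_1,\dots,\tau_q\in M$ independently at random. For $0\le j\le q$, let $\tau_j'$ take its element of $U_c$ from $\tau_{j+c}$, with indices modulo $q+1$. Each $\tau'_j$ has one element of $\tau_0$, and its other elements are independent and uniform in their classes. So the probability that some $\tau_j'$ is missing is at most $(q+1)/(10q)\le1/5$. The probability that two of $\tau_0,\dots,\tau_q$ coincide, or that one lies in $M_0$, is at most $1/10+o(1)$. Thus for at least $N^q/2$ choices, replacing the $\tau_j$ by the $\tau'_j$ gives a perfect matching which contains $M_0$ and avoids $B$. This matching and $\tau_0$ determine both $M$ and the choice, which proves the claim.

Adding the missing tiles to $B$ one at a time, we see that $\C$ has at least
$$(N!)^q(1-2N^{-q})^{N^{q+1}/(10q)}\ge(N!)^qe^{-N}$$
perfect matchings. Let $M$ be a uniformly random one, and let $A$ be a set of $j$ tiles. If $j\le N/(10q)$, then the claim gives $\pr(A\subseteq M)\le(2N^{-q})^j$. Otherwise
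$$\pr(A\subseteq M)\le e^N\big((N-j)!/N!\big)^q\le(e^{11q}N^{-q})^j.$$
The result now follows from Theorem~\ref{bell}.
\end{proof}

\section{Hitting Lemma}\label{sec:hit}

From now on $H:=H^k(n,p)$ has vertex set $V$, and we call a spanning subgraph $G\subseteq H$ \emph{Dirac} if it satisfies~(\ref{dirac}).

Let $q:=rs-\ell$. Consider triples $(J,Q,J')$ made up of two joints and a $q$-set, all disjoint. A $k$-graph \emph{realises} such a triple if it contains a path from $J$ to $J'$ with interior $Q$. A set $\Z$ of triples is an \emph{$(r,\theta)$-target} if the set $\Gamma$ of pairs $(J,J')$ occurring in $\Z$ satisfies the following.
\begin{itemize}
\item[(T1)] $|\Gamma|\ge\theta n^\ell$, and no two pairs in $\Gamma$ have the same first joint or the same second joint.
\item[(T2)] Each pair in $\Gamma$ occurs in at least $q^{-5}\binom nq$ triples of $\Z$.
\end{itemize}
The main result of this section says that a Dirac subgraph realises a triple in every target which is determined by few edges of $H$.

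\begin{lemma}[Hitting lemma]\label{hit}
Suppose that $1/r\ll\gamma,1/k$, that $\beta\ll\theta,1/r$ and that $p\ge n^{\ell+1-k}$. For each $k$-graph $F$ on $V$, fix a collection $\T(F)$ of at most $\exp(\beta pn^k)$ $(r,\theta)$-targets. Then a.a.s.\ the following holds. If $G\subseteq H$ is Dirac, $F\subseteq H$ has at most $\beta pn^k$ edges and $\Z\in\T(F)$, then $G$ realises a triple of $\Z$.
\end{lemma}

Choose $\xi$ with $\beta\ll\xi\ll\theta,1/r$. A $d$-set is \emph{low} in a $k$-graph $G^*$ on $V$ if its degree is less than $(\mu+\gamma/2)\binom{n-d}{k-d}$. We first consider random subgraphs of $k$-graphs with few low sets.

\begin{prop}\label{janson}
Let $n$ be large, let $\Z$ be an $(r,\theta)$-target and let $\rho:=n^{1/2-s}$. If $G^*$ has at most $\xi n^d$ low sets, then $G^*_\rho$ realises no triple of $\Z$ with probability at most $\exp(-n^{\ell+1/3})$.
\end{prop}

\begin{proof}
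Call a triple $(J,Q,J')$ \emph{good} if $\deg_{G^*}(D;Q)\ge(\mu+\gamma/4)\binom q{k-d}$ for every $d$-subset $D$ of $J\cup Q$ or of $J'\cup Q$. Then $G^*$ realises every good triple. Indeed, we can greedily extend $J$ forwards and $J'$ backwards by $\lceil\ell/s\rceil$ edges each, using new vertices from $Q$. The two new ends lie in $Q$. We apply Lemma~\ref{span} to the $k$-graph induced by these ends and the unused vertices of $Q$.

Choose $(J,J')\in\Gamma$ uniformly at random, and then a uniformly random $q$-set $Q$ disjoint from both. By (T1), any $j$ specified entries of $J$ take given values with probability at most $1/(\theta n^j)$, and the same holds for $J'$. So the probability that $J\cup Q$ or $J'\cup Q$ contains a low set is $O_q(\xi/\theta)$. Together with Lemma~\ref{sample}, this shows that the triple is good with probability at least $1-q^{-5}/2$. By (T2), $\Z$ therefore contains $\Omega(n^{\ell+q})$ good triples. Let $\Pa$ consist of one path in $G^*$ for each of them.

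We claim that for $P\in\Pa$ and $1\le j\le r$, there are $O(n^{q-s}\rho^{j-1})$ paths $P'\in\Pa$ sharing exactly $j$ edges with $P$. There are $O(1)$ choices for the positions in $P'$ covered by the shared edges, and for the vertices in them. If these positions include the whole interior, then by (T1) there are at most $n^\ell$ choices for the rest of $P'$. This suffices, as
$$n^{q-s}\rho^{j-1}\ge n^{q-s}\rho^{r-1}=n^{(r-1)/2-\ell}\ge n^\ell.$$
Otherwise some interior position is uncovered, and by symmetry we may assume that a shared edge lies to its left. By Proposition~\ref{positions}, the shared edges cover at least $sj+\ell$ of the $q+\ell$ positions outside the last joint. By (T1) the vertices in these $q+\ell$ positions determine $P'$. So there are $O(n^{q-sj})=O(n^{q-s}\rho^{j-1})$ choices, which proves the claim.

The expected number of paths of $\Pa$ in $G^*_\rho$ is $E=|\Pa|\rho^r$. By the claim, the sum of $\rho^{|P\cup P'|}$ over all pairs of paths with a common edge, including equal pairs, is $\Delta=O(|\Pa|n^{q-s}\rho^{2r-1})$. Here $|P\cup P'|$ counts edges. Hence $E^2/\Delta=\Omega(n^{\ell+1/2})$, and Janson's inequality~\cite[Theorem~2.14]{JLR} gives the result.
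\end{proof}

\begin{proof}[Proof of Lemma~\ref{hit}]
Let $\X:=\binom Vk$, $\rho:=n^{1/2-s}$ and $\lambda:=n^{-1/4}$. For a target $\Z$ and a $k$-graph $S$ on $V$, let $\varphi(S)$ be the probability that $S\cup\X_\rho$ realises no triple of $\Z$, and put
$$G^*(\Z,S):=\{e\in\X:\varphi(S\cup\{e\})\ge e^{-\lambda}\varphi(S)\}.$$
We first show that a.a.s.\ the following holds for all $F$ and $\Z$ as in the lemma, and all $S$ with at most $2n^{\ell+3/4}$ edges.
\begin{itemize}
\item[($*$)] If $H\cap G^*(\Z,S)$ has a Dirac subgraph, then $G^*(\Z,S)$ has at most $\xi n^d$ low sets.
\end{itemize}
Fix a $k$-graph $F$ with at most $\beta pn^k$ edges, a target $\Z\in\T(F)$ and $S$. Suppose that the family $L$ of low sets of $G^*:=G^*(\Z,S)$ has size greater than $\xi n^d$, and put $t:=|L|p\binom{n-d}{k-d}$. Give each edge of $G^*$ a weight equal to the number of low sets it contains, which is at most $2^k$.

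If $H\cap G^*$ has a Dirac subgraph, then its total weight is at least $(\mu+\gamma)t$. Since $\beta\ll\xi$, the edges of $F$ contribute at most $\gamma t/4$. The expected weight of $(H\cap G^*)\sm F$ is at most $(\mu+\gamma/2)t$, and this weight is independent of the event $F\subseteq H$. So by a Chernoff bound, the probability that $F\subseteq H$ and ($*$) fails is at most $p^{|F|}\exp(-\xi^2pn^k)$.

The sum of $p^{|F|}$ over all $F$ is at most $(\beta pn^k+1)(e/\beta)^{\beta pn^k}$. For each $F$ there are at most $\exp(2\beta pn^k)$ choices for $\Z$ and $S$, because $pn^k\ge n^{\ell+1}$. As $\beta\ll\xi$, a union bound proves ($*$).

Now suppose that a Dirac subgraph $G$ realises no triple of $\Z$. Choose $S\subseteq G$ to minimise $\varphi(S)e^{\lambda|S|}$. We have $\varphi(\emptyset)\le1$ and $\varphi(S)\ge\pr(\X_\rho=\emptyset)\ge\exp(-2\rho n^k)$, so $|S|\le2n^{\ell+3/4}$. By minimality $G\subseteq G^*:=G^*(\Z,S)$, so by ($*$) $G^*$ has at most $\xi n^d$ low sets.

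Apply Lemma~\ref{cont} with $\D=\D'$ the family of all $W$ such that $S\cup W$ realises no triple of $\Z$. It shows that $G^*_\rho$ realises no triple with probability at least $\frac14\exp(-4n^{\ell+1/4})$. This contradicts Proposition~\ref{janson}.
\end{proof}

\section{Diameter Lemma}\label{sec:diam}

We now show that any two joints of a Dirac subgraph are connected by a short path through any given vertex. As in~\cite{KMO}, we first show that each joint reaches a positive proportion of all joints, and then connect one of the resulting pairs.

\begin{lemma}[Diameter lemma]\label{diam}
There are $r_1$ and $\zeta>0$, depending only on $k$ and $\gamma$, such that a.a.s.\ the following holds if $p\ge4kn^{h-k}\log n$. Let $G\subseteq H$ be Dirac, let $J,J'$ be disjoint joints, let $|Z|\le\zeta n$ and let $v\notin J\cup J'\cup Z$. Then for every $r_1\le r\le\sqrt n$, $G$ contains a path with $r$ edges from $J$ to $J'$ whose interior contains $v$ and avoids $Z$.
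\end{lemma}

\begin{proof}
Let $c:=\gamma/(2k!)$ and choose $\zeta\ll1/r_2\ll\gamma,1/k$. By a Chernoff bound, a.a.s.\ every $h$-set has degree at most $2pn^{k-h}$ in $H$. Since $h-1\le d$, every $(h-1)$-set lies in at least $\gamma p\binom{n-h+1}{k-h+1}$ edges of $G$. Hence
\begin{itemize}
\item[($\dagger$)] every $(h-1)$-set lies in at least $cpn^{k-h+1}$ edges of $G$ whose other vertices avoid any given set of size at most $3\zeta n$.
\end{itemize}
If $\ell=0$, then we can choose $r$ disjoint edges greedily by ($\dagger$), starting with an edge at $v$. So suppose that $\ell\ge1$. Then $h-1=\ell$ and $pn^s\ge n$.

Put $r_0:=\ell+1$ and $E:=n^{r_0s-\ell}p^{r_0}\ge n$. The expected number of paths in $H$ with $r_0$ edges between two given disjoint joints is $(1-o(1))E$. Now condition on the presence of $j\ge1$ given edges, and count the paths which use them. If these edges cover the interior, there are $O(1)$ such paths. Otherwise they cover at least $sj$ interior positions by Proposition~\ref{positions}, so the expected number of such paths is $O(E(pn^s)^{-j})$. In both cases it is $O(E/n)$. By the polynomial concentration inequality of Kim and Vu~\cite{KV}, a.a.s.\ every pair of joints is therefore connected by at most $2E$ paths with $r_0$ edges.

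By ($\dagger$), at least $(cpn^s)^{r_0}$ paths in $G$ with $r_0$ edges start at any given joint and otherwise avoid a given set of at most $5\zeta n/2$ vertices. So these paths have at least $2\theta n^\ell$ different ends, where $\theta:=c^{r_0}/4$. The same is true of paths ending at a given joint.

We claim that any two disjoint joints $J,J'$ are connected by a path with $r_2+2r_0$ edges whose interior avoids a given set $Z_1$ of size at most $2\zeta n$. For $1\le i\le\lceil\theta n^\ell\rceil$, greedily choose a path $P_i$ from $J$ to some joint $J_i$, and a path $P_i'$ from some joint $J_i'$ to $J'$, each with $r_0$ edges. We require that $P_i$ and $P_i'$ are disjoint and avoid $Z_1\sm(J\cup J')$, that the $J_i$ are distinct, and that the $J'_i$ are distinct.

Consider all triples $(J_i,Q,J_i')$ in which $|Q|=r_2s-\ell$ and $Q$ avoids $Z_1\cup V(P_i)\cup V(P_i')$. As $\zeta\ll1/r_2$, they form an $(r_2,\theta)$-target. Only $2^nn^{O(n^\ell)}=\exp(o(pn^k))$ targets can arise in this way, whatever $H$ and $G$ are. Apply Lemma~\ref{hit} with $\T(\emptyset)$ the collection of all of them. Then $G$ realises one of our triples, and the claim follows.

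Finally, put $r_1:=2(r_2+2r_0)$. Choose a joint $J^*\ni v$ disjoint from $J\cup J'\cup Z$. Using ($\dagger$), extend $J$ by $r-r_1$ edges, avoiding $Z\cup J^*\cup J'$. Then apply the claim twice, to continue first to $J^*$ and then to $J'$, each time avoiding $Z$ and all other vertices already chosen.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $r_1$ and $\zeta$ be given by Lemma~\ref{diam}, and choose constants with
$$1/n\ll1/C\ll\beta\ll\theta,1/K\ll1/r\ll\zeta,1/r_1,\gamma,1/k.$$
Put $q:=rs-\ell$, and write $n=(Nr+a)s$ with $0\le a<r$.

We first fix the sequences of joints. Choose distinct vertices $x_{j,i}$ for $j\in[\ell]$ and $i\in\mathbb Z_N$, and let $U$ be the set of the other $Nq+as$ vertices. A \emph{skeleton} is a vector $\sigma\in\mathbb Z_N^\ell$, with $\sigma_1=0$ if $\ell\ge1$. Its joints are
$$J_i^\sigma:=(x_{1,i+\sigma_1},\dots,x_{\ell,i+\sigma_\ell})\qquad(i\in\mathbb Z_N).$$
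There are at most $n^{h-2}$ skeletons. The joints of each skeleton partition $V\sm U$, and if $\ell\ge1$ then the $N^\ell$ joints $J_i^\sigma$ are all distinct.

Let $\X:=\mathbb Z_N\times\binom Uq$ be the set of tiles, and put
$$\rho:=Kn^{-q}\log n,\qquad\lambda:=\frac1{8rKn}.$$
Note that $\rho|\X|\le Kn\log n$. Given a $k$-graph $F$ on $V$ and $W\subseteq\X$, call $(F,W)$ \emph{$\sigma$-complete} if $U$ has a partition into sets $Q_i$ ($i\in\mathbb Z_N$) such that, for each $i$, either $(i,Q_i)\in W$ or $F$ contains a path from $J_i^\sigma$ to $J_{i+1}^\sigma$ with interior $Q_i$. If $(F,\emptyset)$ is $\sigma$-complete, then $F$ has a Hamilton $\ell$-cycle.

Let $\D_\sigma(F)$ be the down-set of all $W$ for which $(F,W)$ is not $\sigma$-complete. Put $\varphi_\sigma(F):=\pr(\X_\rho\in\D_\sigma(F))$, which is non-increasing in $F$, and
$$\C_\sigma(F):=\{\tau\in\X:\pr(\X_\rho\cup\{\tau\}\in\D_\sigma(F))\ge e^{-r\lambda}\varphi_\sigma(F)\}.$$
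Call $i$ \emph{poor} for $\sigma$ and $F$ if at least $q^{-5}\binom nq$ tiles $(i,Q)$ are missing from $\C_\sigma(F)$.

Suppose that $F$ is such that every skeleton has more than $q^{-2}N$ poor indices. Then the triples $(J_i^\sigma,Q,J_{i+1}^\sigma)$ with $i$ poor and $(i,Q)\in\X\sm\C_\sigma(F)$ form an $(r,\theta)$-target. In this case let $\T(F)$ consist of this target, and otherwise let $\T(F)$ be empty. These definitions do not depend on $H$. So a.a.s.\ $H$ satisfies the conclusions of Lemmas~\ref{hit} and~\ref{diam}. Fix such an $H$, and suppose that a Dirac subgraph $G$ has no Hamilton $\ell$-cycle.

For every $F\subseteq G$ we have $\varphi_\sigma(F)\ge\pr(\X_\rho=\emptyset)\ge\exp(-2Kn\log n)$. Choose $F\subseteq G$ to minimise
$$\lambda|F|+\sum_\sigma\log\varphi_\sigma(F).$$
Comparing with the empty $k$-graph gives $|F|\le16rK^2n^h\log n\le\beta pn^k$. Since no term of the sum increases when edges are added, minimality also gives
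\begin{equation}\label{stable}
\varphi_\sigma(F\cup F')\ge e^{-\lambda|F'|}\varphi_\sigma(F)\qquad\text{for all }\sigma\text{ and all }F'\subseteq G.
\end{equation}
Suppose that a path $P\subseteq G$ realises $(J_i^\sigma,Q,J_{i+1}^\sigma)$, where $(i,Q)\in\X$. If $(F,W\cup\{(i,Q)\})$ is $\sigma$-complete, then so is $(F\cup P,W)$. As $P$ has $r$ edges, (\ref{stable}) shows that $(i,Q)\in\C_\sigma(F)$. Thus $G$ cannot realise a triple of a target in $\T(F)$, and so $\T(F)$ is empty by Lemma~\ref{hit}. Fix a skeleton $\sigma$ with at most $q^{-2}N$ poor indices, and write $\C:=\C_\sigma(F)$.

Next we deal with the vertices lying in many missing tiles. Call $v\in U$ \emph{exceptional} if it lies in more than $q^{-2}N\binom n{q-1}$ tiles $(i,Q)\notin\C$ with $i$ not poor. There are at most $q^{-5}N\binom nq$ such tiles altogether, so at most $q^{-3}n\le2q^{-2}N$ vertices are exceptional. Choose a set $I_0$ of $\lceil3q^{-2}N\rceil$ indices containing all the poor ones. Choose distinct vertices $v_i\in U$ for $i\in I_0$, including all the exceptional vertices.

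By repeated use of Lemma~\ref{diam}, we find for each $i\in I_0$ a path in $G$ from $J_i^\sigma$ to $J_{i+1}^\sigma$ through $v_i$, such that the interiors are disjoint subsets of $U$. We give one of these paths $r+a$ edges and all the others $r$ edges. At each step we must avoid $V\sm U$, the earlier paths and the other $v_j$. This is possible, as these amount to at most $(\ell+1)n/q\le\zeta n$ vertices.

Let $F'$ be the union of these paths, so $|F'|\le n$. Let $I':=\mathbb Z_N\sm I_0$, and let $U'$ be the set of vertices of $U$ not on the paths. Then $|U'|=q|I'|$, $|I'|\ge N/2$ and $|U'|\ge(1-(\ell+1)/q)n$. It follows that
$$\binom{|U'|}q\ge e^{-\ell-2}\binom nq\quad\text{and}\quad\binom{|U'|-1}{q-1}\ge e^{-\ell-2}\binom n{q-1}.$$
No index of $I'$ is poor, and no vertex of $U'$ is exceptional. So among the tiles on $I'\cup U'$ containing any given element, the fraction missing from $\C$ is at most $2e^{\ell+2}q^{-2}\le1/(20q)$. By Lemma~\ref{match}, with probability $1-O(n^{-2})$ the family $\C_\rho$ contains a perfect matching of $I'\cup U'$. In this event $(F\cup F',\C_\rho)$ is $\sigma$-complete, and so
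\begin{equation}\label{upper}
\pr\big(\C_\rho\in\D_\sigma(F\cup F')\big)=O(n^{-2}).
\end{equation}

On the other hand, $\varphi_\sigma(F\cup F')\ge\varphi_\sigma(F)/2$ by~(\ref{stable}). So we may apply Lemma~\ref{cont} with $\D=\D_\sigma(F)$, $\D'=\D_\sigma(F\cup F')$ and $r\lambda$ in place of $\lambda$. This gives
$$\pr\big(\C_\rho\in\D_\sigma(F\cup F')\big)\ge\tfrac14\exp(-4r\lambda Kn\log n)=\tfrac14n^{-1/2},$$
contradicting~(\ref{upper}). Hence every Dirac subgraph of $H$ has a Hamilton $\ell$-cycle. \qed

\end{document}
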